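\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Global solutions to a nonlocal model of chemotaxis]
{A short construction of large global-in-time solutions\\
to a nonlocal model of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biler, Karch and Zienkiewicz proved that radial solutions of the
parabolic-elliptic Keller--Segel system with fractional diffusion exist for
all times if they start below the singular steady state. We give a short,
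self-contained proof. It also covers diffusion of order one in dimensions
$d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Formulation of the problem}
Let $d\ge2$ and $\alpha\in(0,2)$. This note concerns nonnegative radial
solutions of the Cauchy problem
\begin{equation}\label{KS}
u_t+(-\Delta)^{\alpha/2}u+\nabla\cdot(u\nabla v)=0,\qquad
\Delta v+u=0,\qquad u(\cdot,0)=u_0
\end{equation}
in $\R^d$, where $\nabla v$ is the Newtonian field of $u$. The system describes
cells of density $u$ which move by random jumps and drift up the gradient of a
signal $v$ that they produce. It is invariant under the scaling
$u\mapsto\lambda^\alpha u(\lambda x,\lambda^\alpha t)$. For $2\alpha<d$ it has
the scale-invariant steady state, found in \cite{BKZ},
\begin{equation}\label{uC}
u_C(x)=\frac{s}{|x|^\alpha},\qquad
s=s(\alpha,d)=2^\alpha
\frac{\Gamma\left(\frac{d-\alpha}2+1\right)\Gamma(\alpha)}
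{\Gamma\left(\frac d2-\alpha+1\right)\Gamma\left(\frac\alpha2\right)}.
\end{equation}

\subsection*{The classical case $\alpha=2$}
In the plane, the mass $8\pi$ separates global existence from blowup, see
\cite{BDP}. For $d\ge3$, Biler, Karch and Pilarczyk \cite{BKP} obtained global
radial solutions whose mass in each centered ball is smaller than that of
$u_C$. The book \cite{B} surveys the subject.

\subsection*{The fractional case $\alpha\in(0,2)$}
Local solutions, small global solutions and blowup are studied in
\cite{BK,LRZ,SYK}, among other papers. Large global radial solutions were
constructed by Biler, Karch and Zienkiewicz \cite{BKZ}. Their data lie below
$\eps u_C$ with $\eps<1$, pointwise in the supercritical case $\alpha<1$, and
after integration over centered balls in the subcritical case $\alpha>1$. The
case $\alpha=1$ is left aside there. The blowup criteria of \cite{BKZ,BZ} are
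not discussed here.

\subsection*{Brief description of this work}
We reprove both global existence theorems of \cite{BKZ} without relying on any
lemma of that paper. Three ideas are taken from it: the barrier, the study of
the first contact with the barrier, and the observation that inequality
\eqref{key} below lets the jumps compensate for the nonlocal drift. The
simplifications are as follows.

\begin{itemize}
\item At a contact point we apply the mean value inequality once, to an
integral of the gap between the barrier and the solution. This replaces the
truncated extremal problems in polar coordinates of \cite[Sec.~4]{BKZ}.
Inequality \eqref{key} is read off from the concavity of one function.
\item We lift the barrier by a small constant, as in the classical parabolic
maximum principle. No rate of decay at infinity is then required, and
\cite[Lemma~6.4]{BKZ} becomes unnecessary.
\item Bounded radial densities generate Lipschitz drifts. One contraction in
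the supremum norm therefore gives local solutions for every $\alpha$, with a
lifespan depending only on $\|u_0\|_\infty$ and $d$. No regularized problems
or energy estimates are needed.
\item The ball averages of $u$ solve a scalar equation in $\R^{d+2}$, so the
averaged comparison principle is an ordinary maximum principle.
\end{itemize}

The tools in the last two items are known from other settings. Local solutions
were built from stochastic flows by Constantin and Iyer \cite{CI} and, with
L\'evy noise, by Zhang \cite{Z}; see \cite{HL} for problem \eqref{KS} with
$\alpha>1$. Iterating radial Lipschitz fields is familiar from Batt's work
\cite{Batt} on the Vlasov--Poisson system. The passage to dimension $d+2$ is
standard for $\alpha=2$, see \cite{GMS}, and for $\alpha<2$ it rests on
Bochner's relation, cf.\ \cite{DKK}.

The main result, Theorem \ref{main}, is proved in Sections \ref{s:bar},
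\ref{s:point} and \ref{s:super}. Sections \ref{s:ave} and \ref{s:sub} are used
only for $\alpha>1$.

\subsection*{Notation}
We write $\Lambda_m$ for $(-\Delta)^{\alpha/2}$ on $\R^m$, so that
\[
\Lambda_m g(x)=\A_m\,{\rm P.V.}\!\int\frac{g(x)-g(y)}{|x-y|^{m+\alpha}}\dd y,
\qquad
\A_m=\frac{2^{\alpha-1}\alpha\,\Gamma\left(\frac{m+\alpha}2\right)}
{\pi^{m/2}\,\Gamma\left(1-\frac\alpha2\right)},
\]
and $P^m_t$ for the probability density which is the kernel of
$e^{-t\Lambda_m}$. The index is omitted when $m=d$. The unit sphere of $\R^d$
has area $\sigma_d=2\pi^{d/2}/\Gamma(d/2)$. The space $\cC^2_b$ consists of
$\cC^2$ functions bounded together with their derivatives of orders one and
two. Constants $C$ may change from line to line.

\section{Statement of results}

Throughout, we assume $2\alpha<d$, which is automatic for $\alpha<1$, and we fix
$\eps\in(0,1)$. The number $\gamma_0=\gamma_0(\alpha,d,\eps)\in(0,\alpha)$ is
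defined in \eqref{gamma} below. For $\gamma\in(\gamma_0,\alpha)$ and $K,N>0$,
the barrier is
\begin{equation}\label{b}
b(x)=\min\left\{N,\frac K{|x|^\gamma},\frac{\eps s}{|x|^\alpha}\right\}.
\end{equation}

\begin{theorem}[Global-in-time solutions for $\alpha\le1$]\label{main}
Let $\alpha\in(0,1]$, $d<n<\infty$, $\gamma\in(\gamma_0,\alpha)$ and $K>0$.
There is $N_0=N_0(\alpha,d,\gamma,K)$ such that the following holds for all
$N\ge N_0$. If $u_0\in W^{4,n}(\R^d)\cap L^1(\R^d)$ is radial and
$0\le u_0\le b$, then problem \eqref{KS} has a radial solution
\[
u\in\cC([0,\infty),W^{4,n}(\R^d))\cap\cC^1([0,\infty),W^{3,n}(\R^d))
\]
such that $\|u(t)\|_1=\|u_0\|_1$ and $0\le u(x,t)<b(x)$ for all $x\in\R^d$ and
$t>0$.
\end{theorem}

This contains \cite[Th.~2.3]{BKZ}, where $\alpha<1$, $u_0<b$, and $n>d+1$ is an
even integer.

To state the second result we introduce the radial form of the problem. For a
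radial function $g$ on $\R^d$ put
\[
Hg(x)=\int_0^1g(rx)r^{d-1}\dd r
=\frac1{\sigma_d|x|^d}\int_{\{|y|<|x|\}}g(y)\dd y,
\qquad V[g](x)=-x\,Hg(x).
\]
Then
\begin{equation}\label{div}
-\nabla\cdot V[g]=d\,Hg+x\cdot\nabla Hg=g.
\end{equation}
By the Gauss theorem, a locally bounded radial field, that is, one of the form
$x\,w(|x|)$, is determined by its divergence. Thus $\nabla v=V[u]$, and the
equation reads
\begin{equation}\label{rad}
u_t=-\Lambda u+u^2+(Hu)\,x\cdot\nabla u.
\end{equation}
By a \emph{mild solution} on $[0,T]$ we mean a radial function $u$ such that
$u$ and $a=V[u]$ are bounded on $\R^d\times[0,T]$ and
\begin{equation}\label{Du}
u(t)=P_t*u_0-\nabla\cdot\int_0^tP_{t-\tau}*(ua)(\tau)\dd\tau
\end{equation}
in the sense of distributions. Comparing divergences, we see that \eqref{Du} is
equivalent to
\begin{equation}\label{Da}
a(t)=P_t*V[u_0]+\int_0^tP_{t-\tau}*(ua)(\tau)\dd\tau.
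\end{equation}
We also write $M(R,t)=\int_{\{|x|<R\}}u(x,t)\dd x$.

\begin{theorem}[Global-in-time solutions for $\alpha>1$]\label{sub}
Let $\alpha\in(1,2)$, and let $u_0\in L^\infty(\R^d)$ be radial and
nonnegative, with
\[
M(R,0)\le\eps\frac{\sigma_d\,s}{d-\alpha}R^{d-\alpha}\qquad\text{for all }R>0.
\]
Then problem \eqref{KS} has a unique mild solution on every interval $[0,T]$.
It is nonnegative, and $M(R,t)<\eps\frac{\sigma_d s}{d-\alpha}R^{d-\alpha}$ for
all $R,t>0$. If also $M(R,0)\le KR^{d-\gamma}$ for all $R>0$, with some $K>0$
and $\gamma\in(\gamma_0,\alpha)$, then $M(R,t)<KR^{d-\gamma}$ for all $R,t>0$.
\end{theorem}

\begin{remark}
This is \cite[Th.~2.4]{BKZ}, with the bound written as in the comparison
principle \cite[Th.~5.1]{BKZ} from which it is derived. The condition
$\gamma>\gamma_0$ appears in the latter statement but not in the former. It
concerns only the last assertion, and Remark \ref{counter} shows that this
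assertion can fail without it.
\end{remark}

\section{The singular stationary solution and the barrier}\label{s:bar}

Let $G(r)=\Gamma(r+\alpha/2)/\Gamma(r)$. The composition formula for Riesz
kernels \cite[Ch.~V, Sec.~1]{S} says that, for $0<\beta<m-\alpha$ and $x\ne0$,
\begin{equation}\label{power}
\Lambda_m|x|^{-\beta}=c_m(\beta)|x|^{-\beta-\alpha},\qquad
c_m(\beta)=2^\alpha G\Big(\frac\beta2\Big)G\Big(\frac{m-\alpha-\beta}2\Big).
\end{equation}
In particular, $c_{d+2}(\alpha)=s$ and
$c_d(\alpha)=\frac{d-2\alpha}{d-\alpha}s$. The second equality expresses that
$u_C$ is a steady state of \eqref{rad}. Since $\eps<1$, continuity gives
$\gamma_0\in(0,\alpha)$ such that
\begin{equation}\label{gamma}
\frac{c_d(\beta)}{\eps s}>\frac{d-2\beta}{d-\beta}
\quad\text{and}\quad
\frac{c_{d+2}(\beta)}{\eps s}>\frac{d-\beta}{d-\alpha}
\qquad\text{for all }\beta\in(\gamma_0,\alpha].
\end{equation}

\begin{lemma}\label{l:key}
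If $\alpha\le1$, then
\begin{equation}\label{key}
\A\sigma_d\ge\alpha s.
\end{equation}
If $\alpha>1$, then $\A\sigma_d\le\alpha s$.
\end{lemma}

\begin{proof}
The definitions give $\A\sigma_d=\alpha\,c_{d+2}(d)$. The function $c_{d+2}$ is
log-concave, because
\[
(\log G)''(r)=\sum_{j\ge0}\big((r+j+\alpha/2)^{-2}-(r+j)^{-2}\big)<0.
\]
It equals $s$ at both ends of the interval $[\alpha,d+2-2\alpha]$, so it is at
least $s$ inside and at most $s$ outside. This interval contains $d$ exactly
when $\alpha\le1$.
\end{proof}

We regard $b$ as a function on $\R^m$ with $m\in\{d,d+2\}$. Given a constant
$\eta\ge0$, we say that $U$ \emph{touches $b+\eta$ at $x$} if $U\le b+\eta$ on
$\R^m$ and equality holds at $x$.

\begin{lemma}\label{l:touch}
There is $N_0=N_0(\alpha,d,\gamma,K)$ with the following property. Let
$N\ge N_0$, and let $U\in\cC^2_b(\R^m)$ touch $b+\eta$ at $x$.
\begin{itemize}
\item[(a)] If $b(x)=N$, then $\nabla U(x)=0$ and $\Lambda_mU(x)>2N^2$.
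\item[(b)] If $b(x)<N$, let $f(y)=k|y|^{-\beta}$, $\beta\in\{\gamma,\alpha\}$,
be a power in \eqref{b} with $f(x)=b(x)$. Then $z=f+\eta-U$ is nonnegative and
\[
x\cdot\nabla U(x)=-\beta b(x),\qquad
\Lambda_mU(x)\ge\frac{c_m(\beta)}{\eps s}\,b(x)^2
+\A_m\int\frac{z(y)}{|x-y|^{m+\alpha}}\dd y.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Here $x$ is a global maximum point of $U$, and
$|x|\le R:=(K/N)^{1/\gamma}$. For $|y|>2R$ we have
$U(x)-U(y)\ge N-b(y)\ge(1-2^{-\gamma})N$ and $|x-y|\le2|y|$. Hence
\[
\Lambda_mU(x)\ge cNR^{-\alpha}=cK^{-\alpha/\gamma}N^{1+\alpha/\gamma}
\]
with $c=c(\alpha,d,\gamma)>0$. As $\gamma<\alpha$, this exceeds $2N^2$ for
large $N$.

(b) We have $x\neq0$, $z\ge0$ and $z(x)=0$, so $\nabla z(x)=0$. Write
$U=f+\eta-z$, and use \eqref{power} together with
$|x|^{-\alpha}\ge b(x)/(\eps s)$.
\end{proof}

From now on, $N\ge N_0$.

\section{Pointwise comparison principle}\label{s:point}

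\begin{theorem}[Pointwise comparison principle]\label{point}
Let $\alpha\le1$, and let $u\in\cC^1([0,T],\cC^2_b(\R^d))$ be a radial solution
of \eqref{rad} which tends to $0$ as $|x|\to\infty$, uniformly in $t$. If
$u_0\le b$, then $u(t)<b$ for $0<t\le T$.
\end{theorem}

We state the first contact argument separately, since it is used twice.

\begin{lemma}\label{l:first}
Let $U$ be continuous on $\R^m\times(0,T]$ and differentiable in $t$. Assume
that $U\to0$ as $|x|\to\infty$, uniformly in $t$, and that
$\limsup_{t\to0}\sup_x(U-b)\le0$. Suppose there is $\lambda>0$ such that
\begin{equation}\label{contact}
U_t(x,t)<\lambda\eta\quad\text{whenever $\eta\in[0,1]$ and $U(t)$ touches
$b+\eta$ at $x$.}
\end{equation}
Then $U(t)<b$ for $0<t\le T$.
\end{lemma}

\begin{proof}
Let $\eta(t)=\delta e^{\lambda t}$ with $0<\delta\le e^{-\lambda T}$. The set
$\{U\ge b+\eta\}$ is a compact subset of $\R^m\times(0,T]$. If it is nonempty,
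take a point $(x,t)$ in it with the least $t$. Then $U(t)$ touches $b+\eta(t)$
at $x$, and $U_t(x,t)\ge\eta'(t)=\lambda\eta(t)$, contrary to \eqref{contact}.
Letting $\delta\to0$ gives $U\le b$. An equality $U(x,t)=b(x)$ would now force
$U_t(x,t)\ge0$, contrary to \eqref{contact} with $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
We check \eqref{contact} with $\lambda=2N+1$. Let $u(t)$ touch $b+\eta$ at $x$.
In case (a) of Lemma \ref{l:touch}, equation \eqref{rad} gives
$u_t<-2N^2+(N+\eta)^2<\lambda\eta$.

Consider case (b). The function $y\mapsto|x-y|^{-d-\alpha}$ is subharmonic in
$\{|y|<|x|\}$, so its mean over each sphere $\{|y|=r\}$ with $r<|x|$ is at
least $|x|^{-d-\alpha}$. Since $z$ is radial and nonnegative, \eqref{key}
yields
\[
\A\int\frac{z(y)}{|x-y|^{d+\alpha}}\dd y
\ge\frac{\A\sigma_d}{|x|^\alpha}Hz(x)
\ge\frac{\alpha s}{|x|^\alpha}Hz(x)\ge\beta b(x)Hz(x).
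\]
At the point $x$ we have $u=b+\eta$ and
$Hu=H(f+\eta-z)=\frac b{d-\beta}+\frac\eta d-Hz$. When we insert all this into
\eqref{rad}, the terms with $Hz$ cancel:
\begin{align*}
u_t&\le-\frac{c_d(\beta)}{\eps s}b^2-\beta bHz+(b+\eta)^2
-\beta b\Big(\frac b{d-\beta}+\frac\eta d-Hz\Big)\\
&\le\Big(\frac{d-2\beta}{d-\beta}-\frac{c_d(\beta)}{\eps s}\Big)b^2
+2b\eta+\eta^2<\lambda\eta.
\end{align*}
The last step uses \eqref{gamma} and $0<b\le N$.
\end{proof}

\section{Averaged comparison principle}\label{s:ave}

\begin{theorem}[Averaged comparison principle]\label{ave}
Let $u\in\cC((0,T],\cC^2_b(\R^d))$ be a mild solution on $[0,T]$, and put
$U=(d-\alpha)Hu$. If $U(0)\le b$, then $U(t)<b$ for $0<t\le T$.
\end{theorem}

\begin{proof}
We identify radial functions on $\R^d$ and on $\R^{d+2}$ which have the same
profile. If $g$ is radial and $(1+|x|)g$ is bounded, Bochner's relation reads
\[
P^d_t*(x_jg)=x_j\,(P^{d+2}_t*g).
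\]
For the heat kernels, it follows from the identity
$\Delta_d(x_jh)=x_j\Delta_{d+2}h$ for smooth radial $h$, and from uniqueness of
solutions of the heat equation with at most linear growth. It passes to $P^m_t$
by subordination: $P^m_t$ is an average of heat kernels with respect to a
measure independent of $m$.

Since $a=-xU/(d-\alpha)$, formula \eqref{Da} becomes
\[
U(t)=P^{d+2}_t*U(0)+\int_0^tP^{d+2}_{t-\tau}*(uU)(\tau)\dd\tau.
\]
Thus $U(t)\le P_t^{d+2}*b+Ct$, and the right-hand side tends to $b$ uniformly
as $t\to0$. Also $|U|\le C/|x|$, because $a$ is bounded. Both $U$ and $uU$
belong to $\cC((0,T],\cC^2_b(\R^{d+2}))$, so by \eqref{div} the equation
\[
U_t=-\Lambda_{d+2}U+\frac{U\,(dU+x\cdot\nabla U)}{d-\alpha}
\]
holds pointwise for $t>0$.

It remains to check \eqref{contact} with $\lambda=4N+2$. Note that
$d/(d-\alpha)<2$. In case (a) of Lemma \ref{l:touch} we get
$U_t<-2N^2+2(N+\eta)^2\le\lambda\eta$. In case (b) we discard the integral of
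$z$ and obtain, by \eqref{gamma},
\[
U_t\le\Big(\frac{d-\beta}{d-\alpha}-\frac{c_{d+2}(\beta)}{\eps s}\Big)b^2
+4b\eta+2\eta^2<\lambda\eta.\qedhere
\]
\end{proof}

\section{Global-in-time solutions for $\alpha\in(0,1]$}\label{s:super}

We first construct local solutions, for any $\alpha\in(0,2)$. The starting
point is that the field of a radial density gains a full derivative in
$L^\infty$.

\begin{lemma}\label{l:V}
For each integer $k\ge0$ there is $C_k=C_k(d)$ such that
$\|\nabla V[u]\|_{W^{k,\infty}}\le C_k\|u\|_{W^{k,\infty}}$ for all radial $u$.
\end{lemma}

\begin{proof}
Assume $\|u\|_{W^{k,\infty}}=1$ and put $w=Hu$. Differentiation under the
integral gives $\|w\|_{W^{k,\infty}}\le1$. Let $g=\partial^\nu w$ with
$|\nu|\le k$. Applying $\partial^\nu$ to the identities $x\cdot\nabla w=u-dw$
and $x_i\partial_jw-x_j\partial_iw=0$, we find that $x\cdot\nabla g$ and
$x_i\partial_jg-x_j\partial_ig$ are bounded by a constant. Since
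\[
|x|^2\partial_jg=x_j\,x\cdot\nabla g+\sum_ix_i(x_i\partial_jg-x_j\partial_ig),
\]
we get $|x||\nabla g|\le C$. Hence the derivatives of $xw$ of orders
$1,\dots,k+1$ are bounded away from the origin, and a single point is removable
for $W^{1,\infty}$ when $d\geq2$.
\end{proof}

Let $L_t$ be the rotationally invariant $\alpha$-stable L\'evy process in
$\R^d$. It has independent increments, density $P_t$ and generator $-\Lambda$,
and it is almost surely continuous at each fixed time, see \cite{App}. Let
$a(x,t)$ be a bounded Borel field on $\R^d\times[0,T]$, uniformly Lipschitz in
$x$. For each path of $L$ and $\tau,t\in[0,T]$, define
\[
X_{\tau,t}(x)=x+\int_\tau^ta(X_{\tau,r}(x),r)\dd r+L_t-L_\tau.
\]
After subtraction of $L_t$, this is an ordinary differential equation with the
field $a(\cdot+L_t,t)$. We use three standard facts.

First, $X_{\tau,t}$ is bi-Lipschitz with inverse $X_{t,\tau}$. If $a$ is
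bounded in $W^{k,\infty}$, $k\geq1$, then
\begin{equation}\label{flow}
\|X_{\tau,t}-{\rm id}-(L_t-L_\tau)\|_{W^{k,\infty}}\le C|t-\tau|,
\end{equation}
with $C$ independent of the path.

Second, by Liouville's formula for Lipschitz flows \cite[Sec.~2]{AC}, the image
of the measure $u_0\dd x$ under $X_{0,t}$ has a density $\rho(t)$, given for
almost every $x$ by
\begin{equation}\label{Liou}
\rho(X_{0,t}(x),t)=u_0(x)
\exp\Big(-\int_0^t(\nabla\cdot a)(X_{0,\tau}(x),\tau)\dd\tau\Big).
\end{equation}

Third, for smooth $\psi$, bounded together with its derivatives, It\^o's
formula \cite[Sec.~4.4]{App} gives
\begin{equation}\label{Ito}
\E\,\psi(X_{0,t}(x),t)=\psi(x,0)
+\E\int_0^t(\psi_\tau-\Lambda\psi+a\cdot\nabla\psi)(X_{0,\tau}(x),\tau)\dd\tau.
\end{equation}

\begin{proposition}\label{local}
There is $\kappa=\kappa(d)>0$ with the following property. Let $\mu>0$, let
$u_0$ be radial with $0\le u_0\le\mu$, and let $V[u_0]$ be bounded. Then there
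is a mild solution on $[0,T]$, $T=\kappa/\mu$, such that $0\le u\le2\mu$ and
$\int u(t)\dd x=\int u_0\dd x$.
\end{proposition}

\begin{proof}
Choose $\kappa\le1/8$ with $e^{2C_0\kappa}\le2$. Let $\mathcal Z$ be the set of
bounded Borel fields on $\R^d\times[0,T]$ of the form $a(t)=V[\bar u(t)]$ with
$\bar u$ radial and $0\le\bar u\le2\mu$. It is complete in the supremum norm,
because the condition $0\le-\nabla\cdot a\le2\mu$ survives uniform limits. By
Lemma \ref{l:V}, its elements are $2C_0\mu$-Lipschitz in $x$.

For $a\in\mathcal Z$ put $u(t)=\E\rho(t)$ and $\Phi(a)=V[u]$. The function $u$
has the same mass as $u_0$, and it is radial because $a$ and the law of $L$ are
rotationally invariant. By \eqref{Liou}, $0\le u\le\mu e^{2\kappa}\le2\mu$.

Let $a,\tilde a\in\mathcal Z$, and drive both flows by the same path. Gronwall's
lemma gives
\[
|X_{0,t}-\tilde X_{0,t}|\le\delta:=2T\|a-\tilde a\|_\infty.
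\]
Hence $\tilde M(R,t)\ge M(R-\delta,t)$, where $M=0$ for nonpositive radii, and
\[
M(R,t)-\tilde M(R,t)\le M(R,t)-M(R-\delta,t)\le2\mu\sigma_dR^{d-1}\delta.
\]
Exchanging $a$ and $\tilde a$, and dividing by $\sigma_dR^{d-1}$, we obtain
\[
\|\Phi(a)-\Phi(\tilde a)\|_\infty\le2\mu\delta\le\tfrac12\|a-\tilde a\|_\infty.
\]
Moreover, $\Phi(0)=V[P_t*u_0]=P_t*V[u_0]$ is bounded. Thus $\Phi$ is a
contraction of $\mathcal Z$ into itself, and it has a fixed point $a=V[u]$.

Finally, apply \eqref{Ito} to $\psi(\tau)=P_{t-\tau}*\varphi$ with
$\varphi\in\cC^\infty_c$, and integrate against $u_0(x)\dd x$. This gives
\[
\int u(t)\varphi\dd x=\int u_0\,(P_t*\varphi)\dd x
+\int_0^t\!\!\int(ua)(\tau)\cdot\nabla(P_{t-\tau}*\varphi)\dd x\dd\tau,
\]
which is \eqref{Du}.
\end{proof}

\begin{proposition}\label{reg}
If in addition $u_0\in W^{4,n}$ with $d<n<\infty$, then this solution belongs
to $\cC([0,T],W^{4,n})$. For $\alpha\le1$ it also belongs to
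$\cC^1([0,T],W^{3,n})$.
\end{proposition}

\begin{proof}
Since $-\nabla\cdot a=u$, the integral form of \eqref{Liou} is
\[
\rho(t)=u_0\circ X_{t,0}+\int_0^t(u\rho)(\tau)\circ X_{t,\tau}\dd\tau.
\]
Here $\rho(\tau)$ and $X_{t,\tau}$ are independent, as they depend on the
increments of $L$ before and after time $\tau$, respectively. With
$S_{t,\tau}g=\E(g\circ X_{t,\tau})$, taking expectations gives
\begin{equation}\label{Volt}
u(t)=S_{t,0}u_0+\int_0^tS_{t,\tau}\big(u(\tau)^2\big)\dd\tau.
\end{equation}
Let $g_0=0$, and let $g_{j+1}$ be the right-hand side of \eqref{Volt} with
$g_j(\tau)^2$ in place of $u(\tau)^2$, the operators $S_{t,\tau}$ being kept
fixed. These operators are positive contractions of $L^\infty$. Therefore
$0\le g_j\le u$ and
$\|(u-g_{j+1})(t)\|_\infty\le4\mu\int_0^t\|(u-g_j)(\tau)\|_\infty\dd\tau$, so
that $g_j\to u$ uniformly.

Put $Y_k=W^{k,\infty}$ for $0\le k\le3$, and $Y_4=W^{4,n}\subset Y_3$. We claim
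that $g_j(t)$ is bounded in $Y_k$ uniformly in $j$ and $t$, and hence that $u$
is bounded in $Y_k$. This is true for $k=0$. Assume it for $k-1$. By Lemma
\ref{l:V}, $a$ is bounded in $W^{k,\infty}$. By \eqref{flow} and the chain
rule, the operators $S_{t,\tau}$ are then uniformly bounded on $Y_k$. The
Leibniz rule gives $\|g^2\|_{Y_k}\le C\|g\|_{Y_{k-1}}\|g\|_{Y_k}$, whence
\[
\|g_{j+1}(t)\|_{Y_k}\le C+C\int_0^t\|g_j(\tau)\|_{Y_k}\dd\tau.
\]
Thus $\|g_j(t)\|_{Y_k}\le Ce^{Ct}$ for all $j$, which proves the claim.

To prove continuity in time, fix $t$ and let $t'\to t$. By \eqref{flow}, almost
surely $X_{t',t}-{\rm id}\to0$ in $W^{4,\infty}$. Then $h\circ X_{t',t}\to h$
in $W^{4,n}$ for $h\in\cC_c^\infty$, and by density for all $h\in W^{4,n}$.
Taking $h=g\circ X_{t,\tau}$ with $g\in W^{4,n}$, we get
$g\circ X_{t',\tau}\to g\circ X_{t,\tau}$. Dominated convergence in
\eqref{Volt} now shows that $u\in\cC([0,T],W^{4,n})$.

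Since $V[u_0]$ is bounded and Lipschitz, \eqref{Da} gives
$a\in\cC([0,T],L^\infty)$. Lemma \ref{l:V} improves this to
$a\in\cC([0,T],W^{4,\infty})$. For $\alpha\le1$ the operator
$\Lambda\colon W^{4,n}\to W^{3,n}$ is bounded \cite[Ch.~V, Sec.~3]{S}. Hence
$u_t=-\Lambda u-\nabla\cdot(ua)$ belongs to $\cC([0,T],W^{3,n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The field $V[u_0]$ is bounded because $u_0\in L^1\cap L^\infty$. Propositions
\ref{local} and \ref{reg} with $\mu=N$ give a nonnegative solution on
$[0,\kappa/N]$, with the required regularity and constant mass. Since $n>d$,
the Sobolev embedding shows that $u\in\cC^1([0,\kappa/N],\cC^2_b)$ and that
$u\to0$ as $|x|\to\infty$, uniformly in $t$. By Theorem \ref{point},
$u(t)<b\le N$ for $0<t\le\kappa/N$. Thus $u(\kappa/N)$ satisfies the same
assumptions as $u_0$, and the construction can be repeated indefinitely with
the same time step. The one-sided time derivatives agree at the junctions by
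\eqref{rad}.
\end{proof}

\section{Unique global-in-time solutions for $\alpha\in(1,2)$}\label{s:sub}

For $\alpha>1$, the norm $\|\nabla P_t\|_1=Ct^{-1/\alpha}$ is integrable at
$t=0$. We use the singular Gronwall lemma \cite[Sec.~1.2.1]{H}: if $\phi\ge0$
is integrable on $(0,T)$, $\theta\in[0,1)$, and
\[
\phi(t)\le At^{-\theta}+B\int_0^t(t-\tau)^{-1/\alpha}\phi(\tau)\dd\tau,
\]
then $\phi(t)\le CAt^{-\theta}$ with $C=C(\alpha,\theta,B,T)$.

\begin{lemma}\label{smooth}
Mild solutions are unique and belong to $\cC((0,T],\cC_b^2)$.
\end{lemma}

\begin{proof}
For two solutions with the same datum, \eqref{Du} and \eqref{Da} show that
$\phi=\|u-\tilde u\|_\infty+\|a-\tilde a\|_\infty$ satisfies the above
inequality with $A=0$. This proves uniqueness.

Suppose that $u$ is bounded in $W^{k,\infty}$ on $[t_0,T]$, as is the case for
$k=0$. By Lemma \ref{l:V}, $a$ is bounded in $W^{k+1,\infty}$ there. Let $D$ be
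a spatial difference quotient and put $\phi(t)=\|Du(t)\|_{W^{k,\infty}}$.
Formula \eqref{Du}, started at $t_0$, gives
\[
\phi(t)\le C(t-t_0)^{-1/\alpha}
+C\int_{t_0}^t(t-\tau)^{-1/\alpha}(1+\phi(\tau))\dd\tau,
\]
with $C$ independent of $D$. Hence $u$ is bounded in $W^{k+1,\infty}$ on
$[t_1,T]$ for each $t_1>t_0$. By induction, all spatial derivatives of $u$ are
bounded away from $t=0$. The same then holds for
$u_t=-\Lambda u-\nabla\cdot(ua)$, which gives the continuity in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
We have $U=(d-\alpha)Hu=\frac{d-\alpha}{\sigma_d}|x|^{-d}M(|x|,t)$, so
$U(0)\le\min\{\|u_0\|_\infty,\eps s|x|^{-\alpha}\}$. In particular, for any
$\gamma\in(\gamma_0,\alpha)$ the bound $M(R,0)\le KR^{d-\gamma}$ holds with
some $K$, and we may regard $\gamma$ and $K$ as given. Define $b$ by \eqref{b}
with $(d-\alpha)K/\sigma_d$ in place of $K$ and with
$N\ge\max\{N_0,\|u_0\|_\infty\}$. Then $U(0)\le b$.

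Apply Proposition \ref{local} repeatedly, taking $\mu=1+\|u(t)\|_\infty$ at
each starting time $t$. This gives a nonnegative solution on an interval
$[0,T^*)$, and $u$ is unbounded if $T^*<\infty$. By Lemma \ref{smooth} and
Theorem \ref{ave}, $U(t)<b$ for $0<t<T^*$, which yields both bounds on $M$.
Moreover, $|a|\le|x|b(x)/(d-\alpha)\le C$ because $\alpha>1$. So \eqref{Du}
implies
\begin{equation}\label{last}
\|u(t)\|_\infty\le\|u_0\|_\infty
+C\int_0^t(t-\tau)^{-1/\alpha}\|u(\tau)\|_\infty\dd\tau.
\end{equation}
Hence $u$ is bounded on bounded time intervals, and $T^*=\infty$.
\end{proof}

\begin{remark}
In \cite{BKZ} the local solution is taken in $M^{d/\alpha}\cap L^\infty$, where
$M^{d/\alpha}$ is the Morrey space. For radial data it is radial and has a
bounded drift, so it coincides with the solution above. Inequality
\eqref{last} holds for its Morrey norm too, and so it is global in that class
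as well.
\end{remark}

\begin{remark}\label{counter}
If $\eps>1-\alpha/d$, the last assertion of Theorem \ref{sub} is false for
small $\gamma$. Choose $h$ with $s<h<\eps sd/(d-\alpha)$, and $r<1$ with
$hr^\alpha>s$. Let $u_0$ be smooth and radial, with $0\le u_0\le h$, $u_0=h$
for $|x|\le r$, and $u_0=0$ for $|x|\ge1$. For every $\gamma\in(0,\alpha)$,
both bounds on $M(R,0)$ hold strictly, with $K=(1+\gamma)h\sigma_d/d$. If the
bound $M(R,t)\le KR^{d-\gamma}$ persisted for a sequence $\gamma\to0$, we would
get $M(R,t)\le h\sigma_dR^d/d$, and so $u(0,t)\le h=u_0(0)$. However,
\eqref{rad} holds pointwise up to $t=0$ by Proposition \ref{reg}, and Lemma
\ref{l:key} gives
\[
u_t(0,0)=h^2-\Lambda u_0(0)\ge h^2-\frac{h\A\sigma_d}{\alpha r^\alpha}
\ge h\Big(h-\frac s{r^\alpha}\Big)>0.
\]
\end{remark}

\end{document}
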